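\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\iq}{idq}
\DeclareMathOperator{\sr}{sr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\area}{area}
\newcommand{\K}{\mathcal K}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\D}{\mathrm D}
\newcommand{\I}{\mathrm I}
\newcommand{\ii}{\mathrm i}
\newcommand{\cC}{\mathcal C}
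\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\dBM}{d_{\mathrm{BM}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[A stronger reverse isodiametric inequality]{A dimension-free strengthening of the reverse isodiametric inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Makai Jr.\ conjectured that the regular simplex has the smallest isodiametric quotient among all convex bodies in Behrend position. This was recently deduced from the strong slicing theorem. We show that the quotient of such a body $K\subseteq\R^n$ exceeds that of the simplex at least by the factor $(\vol(K)/\vol(S))^c$, where $S$ is a largest simplex in $K$ and $c>0$ is an absolute constant.

As a consequence, if the quotient is within a factor $1+\eps$ of the minimum, then the Banach--Mazur distance of $K$ to a simplex is at most $1+(1+\frac1n)\eps+C\eps^2$. Here $C$ is absolute, and the coefficient $1+\frac1n$ is optimal in every dimension. The proofs use the strong slicing and the Kannan--Lov\'asz--Simonovits theorems. We also obtain a dimension-free strengthening of Barthe's volume bound in L\"owner position.
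\end{abstract}

\maketitle

\section{Introduction}

We write $\K^n$ for the set of \emph{convex bodies} in $\R^n$, the compact convex sets with interior points. The \emph{isodiametric quotient} of $K\in\K^n$ is
\[
\iq(K)=\frac{\vol(K)}{\D(K)^n},
\]
where $\D(K)$ is the diameter. It is largest for balls~\cite{Bi}, and it is arbitrarily small for flat bodies. A reverse inequality therefore requires a good choice of coordinates. Following~\cite{GMS}, we say that $K$ is in \emph{Behrend position} if no linear image of $K$ has a larger isodiametric quotient.

Let $T_n$ be the regular simplex with edge length $\sqrt2$. Makai Jr.~\cite{Ma} conjectured that every $K\in\K^n$ in Behrend position satisfies
\begin{equation}\label{eq:makai}
\iq(K)\ge\iq(T_n)=\frac{\sqrt{n+1}}{n!\,2^{n/2}},
\end{equation}
with equality only for simplices. The planar case is due to Behrend~\cite{Be}. Gonz\'alez Merino and Schymura~\cite{GMS} solved the problem for $o$-symmetric bodies and proved $\iq(K)\ge 1/(\sqrt{n!}\,n^{n/2})$ in general. Aliev~\cite{Al} established \eqref{eq:makai} for $n=3$. Very recently, Zhang~\cite{Zh} showed that the Dvoretzky--Rogers-type approach to \eqref{eq:makai} proposed in~\cite{GMS} fails in high dimensions. In the same paper he derived \eqref{eq:makai}, with its equality case, in all dimensions. His argument combines the strong slicing theorem of OpenAI~\cite{OA} with a width--variance estimate of Izmestiev.

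In this work we strengthen \eqref{eq:makai} by a factor that measures how far $K$ is from a simplex. We use the \emph{simplex ratio} and the \emph{Banach--Mazur distance},
\begin{align*}
\sr(K)&=\min\{\vol(K)/\vol(S): S\subseteq K\},\\
\dBM(K,T_n)&=\min\{d>0: S\subseteq K\subseteq x+dS\},
\end{align*}
where $S$ ranges over $n$-simplices and $x$ over $\R^n$. For a given $S\subseteq K$, the least admissible $d$ is the mixed volume of $S,\dots,S,K$ divided by $\vol(S)$. Hence $\dBM(K,T_n)\le\sr(K)$, by the monotonicity of mixed volumes. Our main result reads as follows.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that, for every $n$ and every $K\in\K^n$ in Behrend position,
\[
\iq(K)\ \ge\ \frac{\sqrt{n+1}}{n!\,2^{n/2}}\,\sr(K)^c\ \ge\ \frac{\sqrt{n+1}}{n!\,2^{n/2}}\,\dBM(K,T_n)^c .
\]
\end{theorem}

The first inequality is optimal up to the value of $c$. Indeed, the regular crosspolytope has $\iq(K)/\iq(T_n)=2^{n/2}/\sqrt{n+1}$ and $\sr(K)=2^{n-1}$. The case $n=2$ of this example gives $c\le1-\frac12\log_23$. We do not determine the best exponent. However, in Section~\ref{sec:local} we find the best constant near the simplex, with an error term that is uniform in $n$.

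\begin{theorem}\label{thm:sharp}
There is an absolute constant $C$ with the following property. If $n\ge2$, $K\in\K^n$ is in Behrend position, and $\iq(K)\le(1+\eps)\iq(T_n)$ with $0\le\eps\le1$, then
\[
\dBM(K,T_n)\le\sr(K)\le1+\Big(1+\frac1n\Big)\eps+C\eps^2 .
\]
For every $n\ge2$ the coefficient $1+\frac1n$ is best possible, even for $\dBM(K,T_n)$.
\end{theorem}

We know of no earlier stability estimate for \eqref{eq:makai} in general dimension. For the stability of other extremal properties of the simplex, see~\cite{BH,BGG}.

Our first step, in Section~\ref{sec:loewner}, concerns bodies in \emph{L\"owner position}, that is, bodies whose smallest enclosing ellipsoid is the unit ball. Barthe~\cite{Ba1,Ba2} proved that the regular simplex has the least volume among them. We sharpen this.

\begin{theorem}\label{thm:loewner}
Let $K\in\K^n$ be in L\"owner position, and let $T$ be a regular simplex inscribed in the unit ball. Then
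\[
\vol(K)\ge\vol(T)\,\sr(K)^{1/3}.
\]
\end{theorem}

It then remains to compare the L\"owner ellipsoids of $K$ and of $K-K$. Like Zhang, we normalize the covariance matrix of $K$. In Section~\ref{sec:clusters} we show that most endpoints of the diametrical segments then form small clusters, which behave like the vertices of a free sum of simplices. In Section~\ref{sec:count} we show that a surplus of clusters costs volume, and this proves Theorem~\ref{thm:main}.

Theorems~\ref{thm:main} and~\ref{thm:sharp} depend on two results that are at present available as preprints: the strong slicing inequality~\cite{OA} and the solution of the Kannan--Lov\'asz--Simonovits conjecture~\cite{BKL}. We state them as Theorems~\ref{thm:slicing} and~\ref{thm:kls} and use them without proof. In particular, we do not give a proof of \eqref{eq:makai} that avoids~\cite{OA}. Theorem~\ref{thm:loewner} and the local inequality in Proposition~\ref{prop:local} use neither result.

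\section{Large simplices in convex bodies in L\"owner position}\label{sec:loewner}

In this section we express the two positions by determinants and prove Theorem~\ref{thm:loewner}. Throughout the paper, $N=n+1$, the norm $\|\cdot\|$ is Euclidean, and $\preceq$ is the semidefinite order.

\subsection{Two affine invariants}
For a finitely supported measure $\omega$ on $K$ with total mass $|\omega|$ and barycenter $\bar p$, let $\Sigma_\omega=\int(p-\bar p)(p-\bar p)^\intercal d\omega(p)$. We define
\begin{gather*}
V(K)=\frac{n!\vol(K)}{\sqrt N},\qquad L(K)=\max\{\det\Sigma_\omega:|\omega|=N\},\\
B(K)=\max\Big\{\det\sum_j\frac{c_j}2u_ju_j^\intercal: u_j\in K-K,\ c_j>0,\ \sum_jc_j=n\Big\}.
\end{gather*}
The quantities
\[
\delta(K)=\log V(K)-\tfrac12\log B(K),\qquad \Theta(K)=\tfrac12\log\frac{B(K)}{L(K)}
\]
are affinely invariant.

Let $K$ be in Behrend position with $\D(K)=\sqrt2$. By~\cite[Thm.~2.3]{GMS}, there are vectors $\theta_1,\dots,\theta_m\in K-K$ and weights $c_j>0$ such that
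\begin{equation}\label{eq:john}
\|\theta_j\|^2=2,\qquad\sum_{j=1}^m\frac{c_j}2\theta_j\theta_j^\intercal=\I_n,\qquad\sum_{j=1}^mc_j=n .
\end{equation}
Every matrix in the definition of $B(K)$ has trace at most $n$, so $B(K)=1$. Since $V(T_n)=1$, it follows that
\begin{equation}\label{eq:delta}
\iq(K)=e^{\delta(K)}\iq(T_n)\qquad\text{for $K$ in Behrend position.}
\end{equation}

We often identify $K$ with $K\times\{N^{-1/2}\}\subseteq\R^N$, and differences of its points with vectors of $\R^n\times\{0\}$. This is the usual lifting (cf.~\cite{Ball,Kl}). Let $\cC$ be the cone spanned by $K$, and let $\ell(x)=\sqrt N x_N$, so that $\ell=1$ on $K$. Then $V(K)=\int_\cC e^{-\ell}$, and a simplex with vertices $p_1,\dots,p_N$ has $V=|\det(p_1,\dots,p_N)|$. If $\Sigma_\omega$ is invertible, the $N\times N$ matrix $Q=\int pp^\intercal d\omega$ satisfies, for $p\in K$,
\begin{equation}\label{eq:Q}
\det Q=\frac{|\omega|}N\det\Sigma_\omega,\qquad p^\intercal Q^{-1}p=\frac1{|\omega|}+(p-\bar p)^\intercal\Sigma_\omega^{-1}(p-\bar p).
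\end{equation}

\subsection{A volume bound by convolution}
We need the geometric reverse Brascamp--Lieb inequality.

\begin{theorem}[Barthe~\cite{Ba2}]\label{thm:barthe}
Let $q_i\in\R^N$ be finitely many unit vectors and $\pi_i>0$, with $\sum_i\pi_iq_iq_i^\intercal=\I_N$. Let $f_i:\R\to[0,\infty)$ and $F:\R^N\to[0,\infty)$ be integrable, with $F(\sum_i\pi_is_iq_i)\ge\prod_if_i(s_i)^{\pi_i}$ for all real $s_i$. Then $\int F\ge\prod_i(\int f_i)^{\pi_i}$.
\end{theorem}

We apply it to the self-convolution of $e^{-\ell}1_\cC$. The use of convolutions in Brascamp--Lieb theory goes back to Ball, and the Cauchy--Binet step below follows the Ball--Barthe lemma (see~\cite{Ba2}). For an index set $J$, we write $p_J$ for the matrix with columns $p_i$, $i\in J$, and $w_J=\prod_{i\in J}w_i$.

\begin{lemma}\label{lem:conv}
Let $\omega$ have masses $w_i>0$ at points $p_i\in K$, not necessarily distinct, and let $Q=\sum_iw_ip_ip_i^\intercal$ be invertible. Let $J$ be a random set of $N$ indices with $\Prob(J)=w_J\det(p_J)^2/\det Q$. Then $\Prob(i\in J)=w_i\,p_i^\intercal Q^{-1}p_i$, and
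\[
2\log V(K)\ge\tfrac32\log\det Q-\tfrac32(|\omega|-N)-\E\log|\det p_J| .
\]
\end{lemma}

\begin{proof}
The Cauchy--Binet formula says that $\det Q=\sum_Jw_J\det(p_J)^2$. Differentiating it in $w_i$ gives the formula for $\pi_i:=\Prob(i\in J)$. By Fubini's theorem,
\[
V(K)^2=\int e^{-\ell(x)}\vol\big(\cC\cap(x-\cC)\big)\,dx .
\]
If $x=\sum_iw_it_ip_i$ with all $t_i>0$, then $\cC\cap(x-\cC)$ contains the zonotope $\sum_i[0,w_it_ip_i]$. By Jensen's inequality, its volume is
\[
\sum_Jw_Jt_J|\det p_J|=\det Q\cdot\E\frac{t_J}{|\det p_J|}\ge\det Q\cdot e^{-\E\log|\det p_J|}\prod_it_i^{\pi_i}.
\]
Put $h_i=(w_i/\pi_i)^{1/2}$, $q_i=h_iQ^{-1/2}p_i$ and $s_i=h_it_i$. The $q_i$ are unit vectors with $\sum_i\pi_iq_iq_i^\intercal=\I_N$, and $Q^{-1/2}x=\sum_i\pi_is_iq_i$. Moreover,
\[
e^{-\ell(x)}\prod_it_i^{\pi_i}=\prod_if_i(s_i)^{\pi_i},\qquad\text{where }f_i(s)=\frac s{h_i}e^{-h_is}1_{s>0}.
\]
Since $\int f_i=h_i^{-3}$, Theorem~\ref{thm:barthe} yields
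\[
V(K)^2\ge(\det Q)^{3/2}\,e^{-\E\log|\det p_J|}\prod_i(\pi_i/w_i)^{3\pi_i/2}.
\]
Finally, $\sum_i\pi_i\log(\pi_i/w_i)\ge\sum_i(\pi_i-w_i)=N-|\omega|$.
\end{proof}

\begin{corollary}\label{cor:sr}
Every $K\in\K^n$ satisfies $\sr(K)\le V(K)^3/L(K)^{3/2}$. Equivalently, $\log\sr(K)\le3\delta(K)+3\Theta(K)$.
\end{corollary}

\begin{proof}
Choose $\omega$ with $|\omega|=N$ and $\det Q=L(K)$, and use that $|\det p_J|\le V(K)/\sr(K)$ for all $J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loewner}]
By John's theorem (cf.~\cite[Thm.~2.2]{GMS}), $K$ carries a finitely supported probability measure with covariance matrix $\I_n/n$. Hence $L(K)\ge(N/n)^n=V(T)^2$, and Corollary~\ref{cor:sr} applies.
\end{proof}

\section{The endpoints of the diametrical segments form clusters}\label{sec:clusters}

We begin with the two external results. Here $\Cov(K)$ is the covariance matrix of the uniform distribution on $K$.

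\begin{theorem}[OpenAI~{\cite[Thm.~1.1]{OA}}]\label{thm:slicing}
For every $K\in\K^n$,
\[
\frac{\det\Cov(K)}{\vol(K)^2}\le\frac{\det\Cov(T_n)}{\vol(T_n)^2}.
\]
\end{theorem}

\begin{theorem}[Bizeul, Klartag \& Lehec~{\cite[Thm.~1.1]{BKL}}; see also~\cite{BK}]\label{thm:kls}
There is an absolute constant $C_P$ such that $\Var f(X)\le C_P\,\E\|\nabla f(X)\|^2$ for every log-concave random vector $X$ with identity covariance and every Lipschitz function~$f$.
\end{theorem}

In this section and the next, $K\in\K^n$ has its centroid at the origin and
\[
\Cov(K)=\Cov(T_n)=\frac{\I_n}{N(N+1)} .
\]
Theorem~\ref{thm:slicing} then says that $V(K)\ge1$. We lift $K$ to $\R^N$ and let $X$ have the density $e^{-\ell}1_\cC/V(K)$. Thus $X$ is a uniform point of $K$ multiplied by an independent Gamma variable of shape $N$. It follows that $\E X=\sqrt Ne_N$ and $\Cov(X)=\I_N$. Constants implied by $O(\cdot)$ are absolute.

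\subsection{Long chords}
Let $e_\xi=e^{\ii\ip\xi X}$ and $\varphi(\xi)=\E e_\xi$. For $\|\xi\|\le1$ we have $|\varphi(\xi)|\ge1-\|\xi\|^2/2\ge\frac12$, so $\psi=\log\varphi$ is well defined on the unit ball. The inequality $\eps\ge0$ in the next lemma is the width--variance estimate used in~\cite[App.~A]{Zh}. We need to know what happens when it is almost tight.

\begin{lemma}\label{lem:chord}
Let $a,b\in K$, $u=a-b$ and $\eps=2-\|u\|^2$. For $\|\xi\|\le1$, put
\[
\chi(\xi)=\psi(\xi)+\log(1-\ii\ip\xi a)+\log(1-\ii\ip\xi b).
\]
\begin{enumerate}[(i)]
\item We have $\|a\|\le1$, $\eps\ge0$, $\ip au=1+O(\sqrt\eps)$ and $\ip bu=-1+O(\sqrt\eps)$.
\item For each $\theta\in\R^n$ there is a random variable $\rho$ with $\E\rho^2=O(\eps+\|\theta-u\|^2)$ and $-\ii\,\partial_\theta\chi(\xi)=\E[\rho e_\xi]/\varphi(\xi)$ for all $\|\xi\|\le1$.
\item We have $\partial_u^2\chi(\xi)=O(\eps)$ for all $\|\xi\|\le1$.
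\end{enumerate}
\end{lemma}

\begin{proof}
For $y\in\cC$, a change of variables gives
\begin{equation}\label{eq:shift}
\E[1_{X-y\in\cC}\,f(X)]=e^{-\ell(y)}\,\E f(X+y).
\end{equation}
Let $E_a=\max\{t\ge0:X-ta\in\cC\}$, and define $E_b$ likewise. By \eqref{eq:shift}, $E_a$ is a standard exponential variable, and $\Cov(E_a,X)=\int_0^\infty e^{-t}\,ta\,dt=a$. Hence $\|a\|\le1$.

The set $\Omega=\{(s,t)\in\R^2_{\ge0}:X-sa-tb\in\cC\}$ lies in $[0,E_a]\times[0,E_b]$, and its expected area is $1$ by \eqref{eq:shift}. Put
\[
R=E_aE_b-\area(\Omega)\ge0,\qquad r=\ip Xu-E_a+E_b .
\]
Then $\E r=0$ and $\E r^2=\E(E_a-E_b)^2-\|u\|^2$, so
\begin{equation}\label{eq:defect}
\E(r^2+2R)=\eps .
\end{equation}
Further, $\ip au=\Cov(E_a,\ip Xu)=1-\E R+\Cov(E_a,r)$, and similarly for $b$. This proves~(i).

Write $A=(1-\ii\ip\xi a)^{-1}$ and $A'=(1-\ii\ip\xi b)^{-1}$. From \eqref{eq:shift} we get
\[
\E[E_ae_\xi]=A\varphi,\qquad\E[E_a^2e_\xi]=2A^2\varphi,\qquad\E[\area(\Omega)e_\xi]=AA'\varphi ,
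\]
and the same with $b$ and $A'$. Thus the identity in (ii) holds with
\[
\rho=\ip X\theta-\ip a\theta E_a-\ip b\theta E_b .
\]
By (i), this variable differs from $r$ by $O(\sqrt\eps+\|\theta-u\|)$ in $L^2$.

For (iii), let $\partial=-\ii\,\partial_u$, so that $\partial A=\ip auA^2$ and $\partial A'=\ip buA'^2$. We have $\E[re_\xi]=(\partial\psi-A+A')\varphi$, and
\begin{align*}
\E[(r^2+2R)e_\xi]&=\partial^2\varphi-2\,\partial\big((A-A')\varphi\big)+2(A^2+A'^2-AA')\varphi\\
&=\big[\partial^2\chi+(\partial\psi-A+A')^2\\
&\qquad+(1-\ip au)^2A^2+(1+\ip bu)^2A'^2\big]\varphi .
\end{align*}
By \eqref{eq:defect} and (i), the left side and the last three terms in the bracket are $O(\eps)$.
\end{proof}

Now bring $K$ into Behrend position, choose a decomposition \eqref{eq:john}, and map it back. We obtain \emph{chords} $[a_j,b_j]\subseteq K$ with vectors $u_j=a_j-b_j$ and weights $c_j$. The matrix $M=\sum_j\frac{c_j}2u_ju_j^\intercal$ has determinant $B(K)$. The body $M^{-1/2}K$ is in Behrend position with diameter $\sqrt2$, and the vectors $\theta_j=M^{-1/2}u_j$ satisfy \eqref{eq:john}.

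By Lemma~\ref{lem:chord}~(i), $\tr M\le n$, so $\det M\le1$. Together with $V(K)\ge1$ this is Zhang's proof of \eqref{eq:makai}. Writing $\delta=\delta(K)$, it also shows that
\begin{equation}\label{eq:split}
0\le\log V(K)\le\delta,\qquad0\le-\log\det M\le2\delta .
\end{equation}
Define the \emph{defect} of chord $j$ by
\[
\eps_j=(2-\|u_j\|^2)+\|\theta_j-u_j\|^2=4-2\ip{\theta_j}{u_j}.
\]
Then
\begin{equation}\label{eq:sum}
\sum_jc_j\eps_j=4(n-\tr M^{1/2})\le-4\log\det M^{1/2}\le4\delta .
\end{equation}

\subsection{Pairs of long chords}
Let $\tau>0$ be a sufficiently small absolute constant. The constants in $O(\cdot)$ do not depend on $\tau$. We call chord $j$ \emph{good} if $\eps_j\le\tau$, and we write $G$ for the set of good chords. Let $\chi_j$ be the function of Lemma~\ref{lem:chord} for chord $j$, and let $\Delta_yf(\xi)=f(\xi+y)-f(\xi)$. Endpoints of different chords are regarded as different, even if they coincide as points.

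\begin{lemma}\label{lem:pair}
If $i,j\in G$ and $p\in\{a_i,b_i\}$, then
\[
\ip p{u_j}^2\,\min\{\|p-a_j\|,\|p-b_j\|\}=O(\eps_i+\eps_j).
\]
\end{lemma}

\begin{proof}
Put $\eps=\eps_i+\eps_j$, and fix a unit vector $w\in\R^N$. By Lemma~\ref{lem:chord}~(iii),
\[
F(s,t,r):=\Delta_{su_i}^2\Delta_{tu_j}^2(\chi_i-\chi_j)(rw)=O(\eps)\qquad\text{on }[0,\tfrac1{10}]^3 .
\]
The function $\psi$ cancels in $\chi_i-\chi_j$. Hence $e^F=P_1/P_2$, where $P_1,P_2$ are polynomials in $s,t,r$ of degree at most $32$, with bounded coefficients and constant term $1$. Thus $P_1-P_2=O(\eps)$ on the box. By the equivalence of norms on a space of polynomials of bounded degree, all coefficients of $P_1-P_2$ are $O(\eps)$. Therefore the Taylor coefficients of $F=\log(1+(P_1-P_2)/P_2)$ at the origin of order at most $7$ are $O(\eps)$.

For each of the four endpoints $q$, let $x_q=\ip q{u_i}$ and $y_q=\ip q{u_j}$. Give $q$ the sign $+$ if it belongs to chord $i$, and $-$ otherwise. For $k,l\in\{2,3\}$ and $h\in\{0,1\}$, the coefficient of $s^kt^lr^h$ in $F$ is a non-zero numerical multiple of $\sum_q\pm x_q^ky_q^l\ip qw^h$. Since $w$ is arbitrary, the numbers
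\[
\lambda_q=x_q^2y_q^2(x_q-x_{b_i})(y_q-y_{b_j})
\]
satisfy $\sum_q\pm\lambda_q=O(\eps)$ and $\|\sum_q\pm\lambda_qq\|=O(\eps)$. As $\lambda_{b_i}=\lambda_{b_j}=0$, it follows that $\lambda_{a_i}\|a_i-a_j\|=O(\eps)$. By Lemma~\ref{lem:chord}~(i), this means that
\[
y_{a_i}^2\,|y_{a_i}-y_{b_j}|\,\|a_i-a_j\|=O(\eps).
\]
The same holds with $a_j$ and $b_j$ exchanged. Since $y_{a_j}-y_{b_j}=\|u_j\|^2\ge1$, the claim follows for $p=a_i$. The case $p=b_i$ is symmetric.
\end{proof}

If $\|p-a_j\|\le\frac14$ in Lemma~\ref{lem:pair}, then $\ip p{u_j}\ge\frac12$ and $\|p-b_j\|>\frac14$. Hence
\begin{equation}\label{eq:close}
\|p-a_j\|=O(\eps_i+\eps_j),
\end{equation}
and likewise for $b_j$. So, for small $\tau$, having distance at most $\frac14$ is an equivalence relation on the endpoints of good chords.

\begin{definition}
The classes of this relation are called \emph{clusters}. For a cluster $k$ and $j\in G$, let $[k,j]$ be $1$ if $a_j\in k$, be $-1$ if $b_j\in k$, and be $0$ otherwise. For $p\in k$, put
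\[
\sigma(p)=\sum_{j\in G}c_j\big(\ip p{\theta_j}-[k,j]\big)^2 .
\]
\end{definition}

Every cluster has diameter $O(\tau)$, and every good chord joins two different clusters. By Lemmas~\ref{lem:chord}~(i) and~\ref{lem:pair}, an endpoint $p\in k$ of chord $i\in G$ satisfies
\begin{equation}\label{eq:incid}
\ip p{\theta_j}=[k,j]+O\big(\sqrt{\eps_i+\eps_j}\big)\qquad\text{for all }j\in G .
\end{equation}
Summing the squares of these errors would lose a factor $n$. Theorem~\ref{thm:kls} avoids this loss.

\begin{lemma}\label{lem:hs}
We have $\sum_{i\in G}c_i\big(\sigma(a_i)+\sigma(b_i)\big)=O(\delta)$.
\end{lemma}

\begin{proof}
Call $i,j\in G$ adjacent if they meet a common cluster. Then $\ip{\theta_i}{\theta_j}^2\ge\frac12$ by \eqref{eq:incid}. Since $\sum_jc_j\ip{\theta_i}{\theta_j}^2=4$, the chords adjacent to $i$ have total weight at most $8$. By \eqref{eq:incid} and \eqref{eq:sum}, adjacent pairs contribute $O(\delta)$ to the sum.

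For the other pairs, we first claim that every complex $Y\in L^2$ with $\E Y=0$ satisfies
\begin{equation}\label{eq:bessel}
\sum_jc_j\big|\E[Ye_{t\theta_j}]\big|^2\le2C_P\,\E|Y|^2\qquad\text{for }|t|\le1 .
\end{equation}
Let $y_j$ be the complex conjugate of $\E[Ye_{t\theta_j}]$, and let $f(x)=\sum_jc_jy_je^{\ii t\ip{\theta_j}x}$. By \eqref{eq:john}, $\|\nabla f\|^2\le2\sum_jc_j|y_j|^2$. As $\sum_jc_j|y_j|^2=\E[Yf(X)]$, the Cauchy--Schwarz inequality and Theorem~\ref{thm:kls} give \eqref{eq:bessel}.

Let $s,t\in[0,\frac13]$, and let $H_i=-\ii\,\partial_{\theta_i}\chi_i$. With $\rho$ from Lemma~\ref{lem:chord}~(ii), the variable $Y=(\rho-H_i(s\theta_i))e_{s\theta_i}$ has mean zero, $\E|Y|^2=O(\eps_i)$, and
\[
\Delta_{t\theta_j}H_i(s\theta_i)=\frac{\E[Ye_{t\theta_j}]}{\varphi(s\theta_i+t\theta_j)} .
\]
Applying \eqref{eq:bessel} and integrating in $s$, we get $\sum_jc_j|\Delta_{s\theta_i}\Delta_{t\theta_j}\chi_i(0)|^2=O(\eps_i)$. By symmetry and \eqref{eq:sum}, the functions $F_{ij}(s,t)=\Delta_{s\theta_i}\Delta_{t\theta_j}(\chi_i-\chi_j)(0)$ satisfy
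\begin{equation}\label{eq:Fij}
\sum_{i,j\in G}c_ic_j\int_{[0,1/3]^2}|F_{ij}|^2=O(\delta).
\end{equation}
An endpoint $q$ of one of the two chords, with $x=\ip q{\theta_i}$ and $y=\ip q{\theta_j}$, contributes
\[
\pm\log\Big(1+\frac{stxy}{(1-\ii sx)(1-\ii ty)}\Big)
\]
to $F_{ij}$. Suppose that $i$ and $j$ are not adjacent, and put
\[
v=\big(\ip{a_i}{\theta_j},\ip{b_i}{\theta_j},\ip{a_j}{\theta_i},\ip{b_j}{\theta_i}\big).
\]
By \eqref{eq:incid}, $\|v\|=O(\sqrt\tau)$ and
\[
F_{ij}(s,t)=st\Big(\frac{v_1}{1-\ii s}-\frac{v_2}{1+\ii s}-\frac{v_3}{1-\ii t}+\frac{v_4}{1+\ii t}\Big)+O(\sqrt\tau\,\|v\|).
\]
The four functions multiplying $v_1,\dots,v_4$ are linearly independent. Hence, for small $\tau$, we have $\|v\|^2=O(\int|F_{ij}|^2)$, and \eqref{eq:Fij} finishes the proof.
\end{proof}

\section{Counting the clusters and the strengthened reverse isodiametric inequality}\label{sec:count}

In view of Corollary~\ref{cor:sr}, Theorem~\ref{thm:main} reduces to the following comparison.

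\begin{proposition}\label{prop:theta}
There is an absolute constant $C_0$ such that $\Theta(K)\le C_0\,\delta(K)$ for all $n$ and all $K\in\K^n$.
\end{proposition}

We keep the setting of Section~\ref{sec:clusters} and fix the absolute constant $\eta$ by $165\sqrt\eta=e^{-12}$. We write $x\lesssim y$ if $x\le Cy$ for a constant $C$ that depends only on $\tau$. The letter $C$ denotes such constants in this section.

\subsection{The graph of clusters}
For distinct clusters $k,l$, let $W_{kl}$ be half the total weight of the good chords that join them, and let $\mu_k=\sum_{l\ne k}W_{kl}$. Thus, if each endpoint of chord $j$ is given the weight $c_j/2$, then $\mu_k$ is the weight of cluster $k$. We call $i\in G$ \emph{very good} if
\[
\sigma(a_i)\le\tau,\qquad\sigma(b_i)\le\tau,\qquad\sum_{j\notin G}c_j\ip{\theta_i}{\theta_j}^2\le\tau .
\]
By \eqref{eq:sum}, Lemma~\ref{lem:hs} and the identity $\sum_ic_i\ip{\theta_i}{\theta_j}^2=4$, the chords that are not very good have total weight $\lesssim\delta$.

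\begin{lemma}\label{lem:graph}
Suppose that a very good chord joins the clusters $k$ and $l$. Then
\[
\mu_k+W_{kl}=1+O(\sqrt\tau),
\]
and in particular $0.4\le\mu_k\le1.1$. If a third cluster $h$ is met by a very good chord, then $W_{hk}=W_{hl}+O(\sqrt\tau)$.
\end{lemma}

\begin{proof}
Let $i$ be the given chord, with $a_i\in k$ and $b_i\in l$. Let $p$ be an endpoint of a very good chord, lying in some cluster $h$. By \eqref{eq:john},
\[
\ip p{\theta_i}=\sum_j\frac{c_j}2\ip p{\theta_j}\ip{\theta_j}{\theta_i}.
\]
The sequences $(\ip p{\theta_j})_j$ and $(\ip{\theta_j}{\theta_i})_j$ have bounded norm in the $\ell^2$-space with weights $c_j$. Hence the terms with $j\notin G$ contribute $O(\sqrt\tau)$. On $G$, the two sequences are within $O(\sqrt\tau)$, in the same norm, of $([h,j])_j$ and $([k,j]-[l,j])_j$. Here we also used $\|\theta_i-u_i\|\le\sqrt\tau$. With \eqref{eq:incid} we obtain
\[
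\sum_{j\in G}\frac{c_j}2\,[h,j]\,\big([k,j]-[l,j]\big)=[h,i]+O(\sqrt\tau).
\]
The left side is $\mu_k+W_{kl}$ if $h=k$, and it is $W_{hl}-W_{hk}$ if $h\ne k,l$. The bounds on $\mu_k$ follow from $0\le W_{kl}\le\mu_k$.
\end{proof}

\begin{definition}
A cluster is \emph{regular} if it is met by a very good chord, and the good chords that meet it but are not very good have total weight at most $\tau$. A regular cluster $k$ is \emph{heavy} if a very good chord joins it to a cluster $l$ with $W_{kl}\ge\eta$. We write $\cR$ for the set of regular clusters, and $g=|\cR|-N$.
\end{definition}

By Lemma~\ref{lem:graph}, the endpoints outside the regular clusters, including those of chords that are not good, have total weight $\lesssim\delta$. Let $\omega$ be the measure on all $2m$ endpoints obtained from the weights $c_j/2$ by rescaling each regular cluster to mass one. Let $p_k\in K$ be the barycenter of $k\in\cR$. Put $d(p)=\|p-p_k\|$ if $p\in k\in\cR$, and $d(p)=1$ for all other endpoints. From \eqref{eq:close}, \eqref{eq:sum} and $\mu_k\ge0.4$ we get
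\begin{equation}\label{eq:omega}
N+g\le|\omega|\le N+g+C\delta,\qquad\int d(p)\,d\omega(p)\lesssim\delta .
\end{equation}
Two unit masses at points $a,b$ have second moment $\succeq\frac12(a-b)(a-b)^\intercal$ about any point. Since $\mu_k\le1.1$, it follows that
\begin{equation}\label{eq:lower}
\Sigma_\omega\succeq\tfrac13M,\qquad\Sigma_\omega\succeq\tfrac12(p_k-p_l)(p_k-p_l)^\intercal\quad\text{for }k,l\in\cR .
\end{equation}

\begin{lemma}\label{lem:det}
We have $\det\Sigma_\omega\ge e^{-C\delta}\det M$. Consequently,
\[
2\Theta(K)\le\max\{g,0\}+C\delta .
\]
\end{lemma}

\begin{proof}
Let $\Pi$ be the orthogonal projection onto the span of the eigenvectors of $M$ with eigenvalue less than $\frac14$. Then $\|\Pi\theta_j\|^2\le4\|\theta_j-u_j\|^2\le4\eps_j$. So $\tr\Pi\le8\delta$, by \eqref{eq:john} and \eqref{eq:sum}. Let $\Sigma_1$ be the compression of $M^{-1/2}\Sigma_\omega M^{-1/2}\succeq\frac13\I_n$ to $\ker\Pi$. Taking a Schur complement gives
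\[
\det\Sigma_\omega\ge3^{-8\delta}\det\Sigma_1\det M .
\]
Consider the seminorm $\|x\|_*=\|\Sigma_1^{-1/2}(\I_n-\Pi)M^{-1/2}x\|$. By \eqref{eq:lower}, we have $\|x\|_*\le4\|x\|$, $\|u_j\|_*^2\le6$, and $\|p_k-p_l\|_*^2\le2$ for $k,l\in\cR$. Hence $\|u_j\|_*^2\le2+O(d(a_j)+d(b_j))$ for every $j$. By \eqref{eq:john} and \eqref{eq:omega},
\[
\tr\Sigma_1^{-1}=\sum_j\frac{c_j}2\|u_j\|_*^2\le n+C\delta .
\]
Thus $\log\det\Sigma_1\ge(n-\tr\Pi)-\tr\Sigma_1^{-1}\ge-C\delta$, which proves the first claim. The second follows from $L(K)\ge(N/|\omega|)^n\det\Sigma_\omega$ and \eqref{eq:omega}.
\end{proof}

It remains to deal with a surplus $g>0$. We distinguish two cases.

\subsection{Heavy clusters}
A heavy cluster is a vertex of an almost regular simplex of bounded dimension, which we remove by a projection.

\begin{lemma}\label{lem:heavy}
If $g>0$ and there is a heavy cluster, then there are $1\le n'<n$ and $K'\in\K^{n'}$ with
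\[
\delta(K')\le\delta(K)-\tfrac18\qquad\text{and}\qquad\Theta(K)\le\Theta(K')+2/\eta .
\]
\end{lemma}

\begin{proof}
Let $k$ be heavy, and let $w=1-\mu_k$. By Lemma~\ref{lem:graph}, $w\ge\eta-O(\sqrt\tau)$, and each cluster $l$ joined to $k$ by a very good chord has $W_{kl}=w+O(\sqrt\tau)$. So the number $r$ of these clusters satisfies $1\le r\le2/\eta$. Since $k$ is regular, $1-w=rw+O(\sqrt\tau)$. Let $\cS$ consist of $k$ and these $r$ clusters. The second part of Lemma~\ref{lem:graph} now gives
\[
W_{hl}=\frac1{r+1}+O(\sqrt\tau)\qquad\text{for all distinct }h,l\in\cS .
\]
In particular, any two clusters of $\cS$ are joined by a good chord, and the set $G_\cS$ of all such chords has total weight $r+O(\sqrt\tau)$.

For each $l\in\cS\setminus\{k\}$, choose a good chord from $k$ to $l$, and let $v_l=\pm\theta_j$ be its suitably oriented vector. Put $v_k=0$. If $j\in G_\cS$ joins $h$ and $l$, then $\|\theta_j\mp(v_h-v_l)\|=O(\sqrt\tau)$. All $\theta_j$ have length $\sqrt2$, so $\ip{v_h}{v_l}=1+O(\sqrt\tau)$ for distinct $h,l\ne k$. Hence the Gram determinant of the $r$ chosen vectors is $\Gamma=r+1+O(\sqrt\tau)$, and $r\le n$. If $r=n$, then the chords outside $G_\cS$ have weight $O(\sqrt\tau)$. In that case $\cR\subseteq\cS$, which contradicts $g>0$. Thus $1\le r\le n-1$.

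Let $K_0=M^{-1/2}K$, so that $B(K_0)=1$. Let $P$ be the orthogonal projection along the span of the $v_l$, and put $K'=PK_0$ and $n'=n-r$. We compare $V$, $B$ and $L$ for the two bodies.

An $n$-dimensional body with a chord $v$ has volume at least $\|v\|/n$ times that of its projection along $v$, because the chord length is a concave function. Applying this $r$ times gives
\[
V(K_0)^2\ge\Gamma\,\frac{N-r}N\,V(K')^2\ge\Big(\frac43-O(\sqrt\tau)\Big)V(K')^2 .
\]
Here we used $(r+1)(N-r)\ge2(N-1)$ and $N\ge3$.

Next, $\|P\theta_j\|^2=O(\tau)$ for $j\in G_\cS$. So $\sum_{j\notin G_\cS}\frac{c_j}2(P\theta_j)(P\theta_j)^\intercal$ has determinant $1-O(\tau)$ on the range of $P$. Its weights add up to $n'+O(\sqrt\tau)$, whence $B(K')\ge1-O(\sqrt\tau)$. As $\frac12\log\frac43>\frac18$, the first assertion follows.

Finally, lift a measure attaining $L(K')$ to $K_0$, and add unit masses at the endpoints of the $r$ chosen chords of $K_0$. The resulting measure $\omega'$ has mass $N+r$, and $\Sigma_{\omega'}$ dominates the matrix of the lifted measure plus $\frac12\sum_lv_lv_l^\intercal$. Hence $\det\Sigma_{\omega'}\ge2^{-r}\Gamma L(K')$. Rescaling gives $L(K_0)\ge(2e)^{-r}L(K')$, and so
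\[
\Theta(K)\le\Theta(K')+\tfrac r2\log(2e)+O(\sqrt\tau)\le\Theta(K')+r .\qedhere
\]
\end{proof}

\subsection{The case without heavy clusters}
Here the linear dependences among the $p_k$ are spread over many clusters. This makes the determinants in Lemma~\ref{lem:conv} small.

\begin{lemma}\label{lem:light}
If there is no heavy cluster, then $g\lesssim\delta$.
\end{lemma}

\begin{proof}
Let $g\ge1$. The $N+g$ vectors $p_k\in\R^N$ have at least $g$ independent linear dependences. So there are $z_k\in\R^g$, $k\in\cR$, with
\begin{equation}\label{eq:gale}
\sum_kp_kz_k^\intercal=0\qquad\text{and}\qquad\sum_kz_kz_k^\intercal=\I_g .
\end{equation}
Put $z_k=0$ for the other clusters. For $j\in G$, let $y_j=\sum_k[k,j]z_k$. By \eqref{eq:gale}, $y_j=\sum_{k\in\cR}([k,j]-\ip{p_k}{\theta_j})z_k$, and hence
\[
\|y_j\|^2\le\sum_{k\in\cR}\big([k,j]-\ip{p_k}{\theta_j}\big)^2 .
\]
Convexity, Lemma~\ref{lem:hs} and $\mu_k\ge0.4$ give $\sum_{j\in G}c_j\|y_j\|^2\lesssim\delta$.

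Fix $k\in\cR$. Let $W'_{kl}$ be half the total weight of the very good chords joining $k$ and $l$. Then $W'_{kl}\le\eta$, and $\mu'_k=\sum_lW'_{kl}$ lies in $[0.3,1.1]$. We have
\[
\mu'_kz_k=\sum_lW'_{kl}z_l+\sum_{j\text{ very good}}\frac{c_j}2[k,j]\,y_j .
\]
By \eqref{eq:gale}, the first sum has squared norm at most $\sum_l(W'_{kl})^2\le1.1\eta$. Applying the Cauchy--Schwarz inequality to the second, we find a constant $C_1$ such that
\begin{equation}\label{eq:spread}
\sum_{k\in\mathcal I}\|z_k\|^2\le25\eta|\mathcal I|+C_1\delta\qquad\text{for every }\mathcal I\subseteq\cR .
\end{equation}

Let $J$ be the random set of $N$ endpoints that Lemma~\ref{lem:conv} associates with $\omega$, and let $d(J)=\sum_{p\in J}d(p)$. By \eqref{eq:Q}, \eqref{eq:lower} and $\D(M^{-1/2}K)=\sqrt2$, each endpoint belongs to $J$ with probability at most $7$ times its mass. So \eqref{eq:omega} gives $\E\,d(J)\le C_1\delta$, after enlarging $C_1$. We may assume that $2C_1\delta\le\eta g$, since otherwise we are done. Then $d(J)\le\eta g$ with probability at least $\frac12$. We claim that
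\begin{equation}\label{eq:claim}
|\det p_J|\le e^{-6g}\qquad\text{whenever }d(J)\le\eta g .
\end{equation}

Split $J$ into three sets. The set $J_1$ contains one point of $J$ from each regular cluster that $J$ meets, $J_2$ contains the remaining points of $J$ in regular clusters, and $J_3$ is the rest. Note that $|J_3|\le d(J)\le g$. Subtract from each column in $J_2$ the column in $J_1$ from the same cluster. All points of $K$ have norm at most $1$, and clusters have diameter at most $\eta$. So Hadamard's inequality gives
\[
|\det p_J|\le\eta^{|J_2|}\prod_is_i,\qquad\sum_i(s_i^2-1)\le0,
\]
where the $s_i$ are the $|J_1|$ singular values of $p_{J_1}$. In particular $\prod_is_i\le1$, and \eqref{eq:claim} holds if $|J_2|\ge g$.

Otherwise, the set $\mathcal I$ of regular clusters missed by $J$ has $|\mathcal I|=g+|J_2|+|J_3|\le3g$. By \eqref{eq:spread}, $\sum_{k\in\mathcal I}\|z_k\|^2\le76\eta g$. Let $Z$ be the matrix with rows $z_k^\intercal$, $k\in\cR\setminus\mathcal I$, and let $q_k$ be the point of $J_1$ in cluster $k$. By \eqref{eq:gale},
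\[
p_{J_1}Z=\sum_{k\in\cR\setminus\mathcal I}(q_k-p_k)z_k^\intercal-\sum_{k\in\mathcal I}p_kz_k^\intercal .
\]
This matrix has trace norm at most $\eta g+\sqrt{3g\cdot76\eta g}\le17\sqrt\eta\,g$. Hence at most $g/4$ of its singular values exceed $68\sqrt\eta$. Moreover, $\I_g-Z^\intercal Z\succeq0$ has trace at most $76\eta g$, so at most $g/4$ of its eigenvalues exceed $\frac12$. Thus, on a subspace of $\R^g$ of dimension at least $g/2$, we have $\|p_{J_1}Zx\|\le68\sqrt\eta\,\|x\|$ and $\|Zx\|\ge\|x\|/\sqrt2$. It follows that at least $g/2$ of the $s_i$ are at most $100\sqrt\eta$. Since $s\le e^{(s^2-1)/2}\min\{1,s\sqrt e\}$ for $s\ge0$, we get $\prod_is_i\le(165\sqrt\eta)^{g/2}=e^{-6g}$. This proves \eqref{eq:claim}.

As $|\det p_J|\le1$ for every $J$, we conclude that $-\E\log|\det p_J|\ge3g$. By \eqref{eq:Q}, Lemma~\ref{lem:det} and \eqref{eq:split}, $\log\det Q\ge-C\delta$. Now \eqref{eq:split}, Lemma~\ref{lem:conv} and \eqref{eq:omega} give
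\[
2\delta\ge2\log V(K)\ge3g-\tfrac32g-C\delta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:theta}]
Fix $\tau$ so small that all the preceding arguments apply. We use induction on $n$. For $n=1$ we have $\Theta=\delta=0$. Let $n\ge2$. If $g\le0$, or if there is no heavy cluster, then Lemmas~\ref{lem:det} and~\ref{lem:light} give $\Theta(K)\le C_2\delta(K)$ with an absolute constant $C_2$. Put $C_0=\max\{C_2,16/\eta\}$. In the remaining case, Lemma~\ref{lem:heavy} and the induction hypothesis give
\[
\Theta(K)\le C_0\,\delta(K')+2/\eta\le C_0\,\delta(K)-C_0/8+2/\eta\le C_0\,\delta(K).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Corollary~\ref{cor:sr} and Proposition~\ref{prop:theta}, $\log\sr(K)\le3(1+C_0)\delta(K)$. In view of \eqref{eq:delta}, we may take $c=1/(3+3C_0)$.
\end{proof}

\section{The optimal constant near the simplex}\label{sec:local}

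Theorem~\ref{thm:main} places every almost extremal body in a neighborhood of the simplex whose size does not depend on $n$. In such a neighborhood we can argue directly.

\begin{proposition}\label{prop:local}
There is an absolute constant $\gamma_0>0$ such that every $K\in\K^n$ with $\gamma:=\log\sr(K)\le\gamma_0$ satisfies
\[
\delta(K)\ge\frac n{n+1}\,\gamma-O(\gamma^2).
\]
\end{proposition}

\begin{proof}
We place $K$ in the hyperplane $\{x\in\R^N:\sum_kx_k=1\}$ so that $S=\conv\{e_1,\dots,e_N\}$ is a largest simplex in $K$. Now subscripts denote coordinates, $\ell(x)=\sum_kx_k$, and $\int_\cC e^{-\ell}=V(K)=e^\gamma$. For $a\in K$, let $\nu(a)=\sum_k\max\{-a_k,0\}$. The maximality of $S$ gives $a_k\le1$ for all $k$. Since $V(\conv(S\cup\{a\}))=1+\nu(a)$, we also have $\nu(a)\le2\gamma$. If $a_k\ge0$, then
\begin{equation}\label{eq:l1}
\|a-e_k\|_1=2(1-a_k)+2\nu(a).
\end{equation}
Let $K_k=\{a\in K:1-a_k\le2\nu(a)\}$, which contains $e_k$. Define
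\[
h_{kl}=\max_{a\in K_k}(-a_l)\ge0\quad(l\ne k),\qquad h_k=\sum_{l\ne k}h_{kl},\qquad h=\sum_kh_k .
\]
By \eqref{eq:l1}, $\|a-e_k\|_1\le6h_k$ for all $a\in K_k$.

We first show that
\begin{equation}\label{eq:h}
h\le\gamma+O(\gamma^2).
\end{equation}
Let $0<\lambda\le1$ with $\lambda h\le\frac1{12}$, and fix $l$. Let $T$ be the matrix with $Te_l=e_l$ and $Te_k=e_k+\lambda(a^{(k)}-e_k)$ for $k\ne l$, where $a^{(k)}\in K_k$ attains $h_{kl}$. The columns of $T$ lie in $K$. The absolute values of the entries of $T-\I_N$ add up to at most $6\lambda h$, so $|\det T|\ge1-6\lambda h$.

Let $Y$ have independent standard exponential coordinates. Then $(TY)_l=Y_l-U$, where $U=\lambda\sum_{k\ne l}h_{kl}Y_k$. Let $\mathcal E$ be the event that $(TY)_k\le0$ for some $k\ne l$. It does not depend on $Y_l$, and it implies that $Y_k\le2\sum_{k'\ne k}|T_{kk'}|Y_{k'}$ for some $k$. A union bound therefore gives $\E[Y_j1_{\mathcal E}]=O(\lambda h)$ for each $j$. Consequently, the probability that $(TY)_l$ is negative and all other coordinates of $TY$ are positive is
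\[
\E[(1-e^{-U})(1-1_{\mathcal E})]\ge\E U-\tfrac12\E U^2-\E[U1_{\mathcal E}]\ge(1-O(\lambda h))\,\lambda\sum_{k\ne l}h_{kl}.
\]
Multiplied by $|\det T|$, this is a lower bound for the integral of $e^{-\ell}$ over the part of $\cC$ in which exactly the coordinate $l$ is negative. These parts are disjoint from each other and from the positive orthant. Summing over $l$ gives $e^\gamma-1\ge\lambda h(1-O(\lambda h))$. If $\gamma_0$ is small, $\lambda h$ can therefore not be equal to a suitable small absolute constant. So $h$ is smaller than that constant, and the choice $\lambda=1$ proves \eqref{eq:h}.

Next we enclose $K-K$ in an ellipsoid. Let $\Lambda$ be the symmetric matrix with $\Lambda_{kl}=h_{kl}+h_{lk}$ for $k\ne l$ and $\Lambda_{kk}=-C_3\gamma h_k$. The absolute constant $C_3$ is chosen below. For small $\gamma_0$, the absolute values of the entries of $\Lambda$ add up to at most $6\gamma$. We claim that
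\[
q(u):=\|u\|^2+u^\intercal\Lambda u\le2\qquad\text{for all }u=a-b\in K-K .
\]
Suppose that $q(u)>2$. Then $\|u\|^2\ge2-O(\gamma)$. On the other hand, $\ip ab\ge-4\gamma$ and $\|a\|^2\le\max_ka_k+O(\gamma)$, and likewise for $b$. By \eqref{eq:l1}, there are $k\ne l$ with $\|a-e_k\|_1+\|b-e_l\|_1=O(\gamma)$. Expanding $q$ at $e_k-e_l$ gives
\begin{align*}
q(u)-2\le{}&\big[2(a_k-1-a_l)-2h_{kl}-C_3\gamma h_k+C_4\gamma\|a-e_k\|_1\big]\\
&+\big[2(b_l-1-b_k)-2h_{lk}-C_3\gamma h_l+C_4\gamma\|b-e_l\|_1\big],
\end{align*}
where $C_4$ is absolute and independent of $C_3$. Put $C_3=6C_4$. If $a\in K_k$, the first bracket is clearly non-positive. If $a\notin K_k$, then $t=1-a_k>2\nu(a)$, and the bracket is at most $-t+3C_4\gamma t\le0$. The same holds for the second bracket, which proves the claim.

Let $\Lambda'$ be the compression of $\Lambda$ to $\{\sum_kx_k=0\}$. By the claim, every matrix $M$ in the definition of $B(K)$ satisfies $\tr((\I_n+\Lambda')M)\le n$. Hence
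\[
\log B(K)\le-\log\det(\I_n+\Lambda')=-\tr\Lambda'+O(\gamma^2)=\frac{2h}N+O(\gamma^2).
\]
With \eqref{eq:h} we arrive at $\delta(K)=\gamma-\frac12\log B(K)\ge\gamma-\gamma/N-O(\gamma^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
By \eqref{eq:delta}, $\delta(K)\le\eps$. By Theorem~\ref{thm:main}, $\gamma=\log\sr(K)\le\eps/c$. If $\eps\le c\gamma_0$, then Proposition~\ref{prop:local} gives $\gamma\le(1+\frac1n)\eps+O(\eps^2)$. Otherwise $\gamma\le\eps^2/(c^2\gamma_0)$. Exponentiating proves the inequality.

For the optimality, fix $n\ge2$ and let $t\to0$. Constants may now depend on $n$. Consider the truncated simplex $S_t=\{x\in S:x_1\le1-t\}$, where $S=\conv\{e_1,\dots,e_N\}$. It has the chords $e_k-e_l$ for $2\le k<l$. For each $l\ge2$ it also has a chord $(1-t)e_1+te_{l'}-e_l$ with $l'\notin\{1,l\}$. Give all these chords the weight $2/N$. The resulting matrix $M$ is $\I_n+O(t)$ and has trace $n-2nt/N+O(t^2)$. Since $V(S_t)\le1$, we obtain
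\[
\delta(S_t)\le\frac n{n+1}\,t+O(t^2).
\]
It thus suffices to show that $d=\dBM(S_t,T_n)\ge1+(1-o(1))t$.

Let $S'\subseteq S_t\subseteq x+dS'$ be optimal. As $d\to1$, the vertex matrix of $S'$, suitably ordered, is $\I_N+Y$ with $Y\to0$. The off-diagonal entries of $Y$ are non-negative, its columns sum to zero, and $\sum_{l\ne1}Y_{l1}\ge t$. In barycentric coordinates,
\[
d-1=-\sum_l\min_{y\in S_t}\big((\I_N+Y)^{-1}y\big)_l .
\]
For $k\ne l$, the body $S_t$ contains a point $y=e_k+O(t)$ with $y_l=0$. For this point, $((\I_N+Y)^{-1}y)_l=-Y_{lk}+o(\|Y\|)$. Since $\|Y\|=O(\sum_l\max_{k\ne l}Y_{lk})$, it follows that
\[
d-1\ge(1-o(1))\sum_l\max_{k\ne l}Y_{lk}\ge(1-o(1))\,t .\qedhere
\]
\end{proof}

\end{document}
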